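\documentclass[showpacs,amsmath,amssymb,aps]{revtex4}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Temperature dependent fluctuations in the two-dimensional Villain XY model:\\ control of the vortices at every lattice size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{05.70.Jk, 05.40.-a, 05.50.+q, 75.10.Hk}
\maketitle

In \cite{BHP,B01} it was argued that the normalized magnetization of the 2D XY model has a single probability density function, now called BHP, throughout the low temperature phase. A drift with the temperature $T$ was later seen in simulations \cite{PML} and traced to graphs with more than one loop \cite{BB,MPV}. For the harmonic model on a periodic lattice of $N=L^2$ sites, Palma \cite{P} wrote the first three moments in closed form and obtained the skewness
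\begin{equation}
\gamma_3(T)=-g_3\left(\frac{2}{g_2}\right)^{3/2}+3\left(\frac{g_2}{2}\right)^{1/2}T+O(T^2),
\label{skew}
\end{equation}
with the lattice sums $g_n$ recalled below. This agrees with the two-loop calculation of \cite{MPV}. Finite size corrections at $T=0$ were obtained in \cite{PNR}.

All these calculations omit the vortices. At fixed $T$ the vortices have a positive density and change the power of $L$ with which the magnetization decays, so it is not evident that (\ref{skew}) survives as $L\to\infty$. The rigorous bounds of \cite{FS,GS} on the correlations differ by a power of the distance, which is too much to control a normalized moment. Recently, Park and Wu \cite{PW} found the exact asymptotics of the two-point function of the low temperature Villain model on $\mathbb Z^2$. The preprint \cite{OAI} proves, for the Villain and cosine models, that the spin field inside a square with fixed boundary angles converges to imaginary multiplicative chaos. These are limit theorems at fixed $T$. Their statements do not cover the magnetization of the periodic lattice, and give no bound that is uniform in both $T$ and $L$.

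We have two aims, both for the Villain form \cite{V} of the XY model, with all vortices and winding sectors retained. The first is a two-sided estimate for all multipoint spin correlations on a periodic lattice of any size. The second is to deduce that the normalized magnetization is exponentially close in $1/T$ to that of the harmonic model, uniformly in $L$. This proves (\ref{skew}), and its continuation to every order in $T$, in the presence of vortices and with no restriction on $T\ln L$.

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$ with $L\ge2$. Let $d$ be the lattice gradient, $Q=d^*d$, and $G$ the inverse of $Q$ on functions of zero mean. The eigenvalues of $Q$ are $\omega_k=4\sum_\mu\sin^2(\pi k_\mu/L)$, and $g_n=\sum_{k\ne0}(N\omega_k)^{-n}$. The Villain model has the weight
\begin{equation}
\prod_{e}\ \sum_{m_e\in\mathbb Z}\exp\left[-\frac{((d\theta)_e+2\pi m_e)^2}{2T}\right],
\label{villain}
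\end{equation}
where $e$ runs over the $2N$ edges. Its magnetization and that of the harmonic model are
\[
M=\Big|\frac1N\sum_x\ee^{\ii\theta_x}\Big|,\qquad
M_0=\Big|\frac1N\sum_x\ee^{\ii\sqrt T\chi_x}\Big|,
\]
where $\chi$ is the centered Gaussian field of covariance $G$. A hat denotes normalization to zero mean and unit variance, so that $\gamma_3=\langle\widehat M^3\rangle$.

Distances $|x-y|$ are taken in the maximum norm on the torus, and an edge is located at its initial point. We put
\[
\lambda(x,y)=\ln\frac{3L}{1+|x-y|}>1,\qquad \rho_x(e)=1+|e-x|.
\]
The constants $C,c>0$, and those implied by $O(\cdot)$, never depend on $T$ or $L$. We use the standard bounds on the torus propagator,
\begin{equation}
|G(x)|\le C\lambda(x,0),\qquad |\nabla G(x)|\le\frac{C}{1+|x|},\qquad |\nabla\nabla G(x)|\le\frac{C}{(1+|x|)^2}.
\label{green}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{There are $T_0,c>0$ such that for every $T\le T_0$ and $L\ge2$ there is a number $\Omega=\Omega(T,L)>0$ with the following property. Take any $n\ge2$ points $x_i$, not necessarily distinct, and signs $s_i=\pm1$ with zero sum. Then $q=\sum_is_i\delta_{x_i}$ satisfies}
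\begin{equation}
\Big|\ln\big\langle\ee^{\ii(q,\theta)}\big\rangle+\frac T2(q,Gq)-n\ln\Omega\Big|\le\ee^{-c/T}\,\mathcal S,
\qquad \mathcal S=\sum_{i<j}\lambda(x_i,x_j).
\label{factor}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{For every $k\ge2$ there are $T_k,c_k>0$ such that, for all $T\le T_k$ and $L\ge2$, the variables $M$ and $M_0$ can be realized on one probability space with}
\begin{equation}
\big\langle|\widehat M-\widehat M_0|^k\big\rangle^{1/k}\le\ee^{-c_k/T}.
\label{couple}
\end{equation}
\emph{Moreover, the following statements hold at low temperature.}

(a) \emph{Every moment of $\widehat M$ has an asymptotic expansion in powers of $T$, with remainders uniform in $L$, which agrees to all orders with that of $\widehat M_0$. In particular, (\ref{skew}) holds for the Villain model with a remainder at most $CT^2$ for all $L$.}

(b) \emph{The quadratic Wasserstein distance between the law of $\widehat M$ and the BHP law is at most $C(T+1/L)$.}

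(c) \emph{At any sufficiently small fixed $T>0$, no limit point of the law of $\widehat M$ as $L\to\infty$ is the BHP law.}

\medskip
The point of (\ref{factor}) is that the error stays bounded, and exponentially small, when the points are at distances of order $L$. To prove it we pass to a dual sine-Gordon integral, remove its charged terms by local changes of variables (Lemma 1), and estimate the uniformly convex model that remains (Lemma 2).

Several ingredients are borrowed. The duality is that of \cite{JKKN}, and the initial smoothing is as in \cite{BPR}. The imaginary shifts come from \cite{MS,FS}, and the splitting into neutral and charged terms from \cite{FS,DH}. Removing interactions by a change of variables is an idea of \cite{W}, and the quadratically convergent iteration imitates Kolmogorov's \cite{K}. Lemma 2 uses the Helffer--Sj\"ostrand representation \cite{HS,NS} with weighted estimates, in the spirit of \cite{CS}. To our knowledge the resulting construction, in which no part of the field is integrated out and no coupling has to be tuned, is new.

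We start with the duality. Fourier expansion of (\ref{villain}) gives $\langle\ee^{\ii(q,\theta)}\rangle=Z(q)/Z(0)$, where $Z(q)$ is the sum of $\ee^{-T(I,I)/2}$ over integer flows $I$ with $d^*I=q$. Rotate the edges by $90^\circ$, and identify the dual lattice with $\Lambda$. A rotated flow has the orthogonal decomposition
\[
I=b+d\sigma,\qquad b=\sum_is_ib_{x_i}+\kappa/L .
\]
Here $b_x$ is the rotation of $dG(\cdot-x)$, and $\kappa/L$ is a constant flow with $\kappa\in\mathbb R^2$. Thus $(b,b)=(q,Gq)+\kappa^2$.

The difference of two such flows is a closed integer form. Hence $\kappa$ ranges over a translate of $\mathbb Z^2$, and flows with the same $\kappa$ differ by the gradient of an integer function $h$. Choosing one flow for each $\kappa$, we obtain
\begin{equation}
Z(q)=\ee^{-T(q,Gq)/2}\sum_\kappa\ee^{-T\kappa^2/2}\,Y(\sigma),\qquad
Y(\sigma)=\sum_{h\in\mathbb Z^\Lambda/\mathbb Z}\ee^{-T\|d(h+\sigma)\|_2^2/2},
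\label{dual}
\end{equation}
where $d\sigma\equiv-b\pmod1$.

By Poisson summation, $Y(\sigma)$ is proportional to the sum of $\exp[-2\pi^2(m,Gm)/T+2\pi\ii(m,\sigma)]$ over $m\in\mathbb Z^\Lambda$ with zero sum. On functions of zero mean write $G=G'+\frac1{16}$. Since $\omega_k\le8$, the operator $G'$ is positive, with inverse $Q'=Q(1-Q/16)^{-1}$. It follows that
\begin{equation}
Y(\sigma)\propto\int\exp\Big[-H_0(\phi)+\sum_x\ln\vartheta(\phi_x+\sigma_x)\Big]D\phi,\qquad
H_0=\frac T2(\phi,Q'\phi),
\label{sg}
\end{equation}
where $\vartheta(u)=\sum_{m\in\mathbb Z}\exp[-\pi^2m^2/(8T)+2\pi\ii mu]$. The integral is over $\mathbb R^\Lambda$ modulo integer constants, and its constant mode enforces the zero sum.

We next fix the scales and norms. Let $p\ge10$ be an absolute constant, to be chosen below, and take $T$ small depending on $p$. Set
\[
\ell_0=\ee^{1/(pT)},\qquad \ell_{j+1}=\ell_j^{3/2},\qquad \delta=1/\ell_0,\qquad
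\|u\|_j=4^j\max\big(\|u\|_\infty,\ \ell_j\|du\|_\infty\big).
\]
Let $D_j(\tau)$ be the set of complex pairs $(\phi,\sigma)$ with $\|\im\phi\|_j<\tau$ and $\|\im\sigma\|_j<\tau$. Note that $D_{j+1}(2)\subset D_j(\frac12)$.

By a \emph{term} we mean a holomorphic function of $(\phi,\sigma)$ on such a domain which is real for real arguments, has period $1$ in each $\sigma_y$, and is invariant under $(\phi,\sigma)\mapsto(\phi+t,\sigma-t)$ for real constants $t$. In particular a term is invariant under $\phi\mapsto\phi+1$. It has \emph{range $R$ at $x$} if it depends only on the variables at sites $y$ with $|y-x|\le R$. It is \emph{neutral} if it is invariant under $\phi\mapsto\phi+t$ for all real $t$.

A neutral term extends to a function invariant under adding complex constants to $\phi$ and $\sigma$ separately. Also, a real function on a square of side less than $L/2$ extends to $\Lambda$ without increasing $\|u\|_\infty$ or $\|du\|_\infty$. So for a term of short range the norms need only be checked on its own square.

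\medskip\noindent\textbf{Lemma 1.} \emph{Let $j_*$ be the first $j\ge0$ with $\ell_{j+1}>L$. If $p$ is large enough and $T$ small enough, there are neutral terms $U_{i,x}$, $0\le i<j_*$, of range $\ell_i$ at $x$ and bounded by $\ell_i^{-p}$ on $D_i(1)$, such that for all real $\sigma$}
\begin{equation}
\ln Y(\sigma)=\mathrm{const}+\ln\mathbb E\exp\Big[\sum_{i,x}U_{i,x}(\phi,\sigma)\Big]+O(\delta).
\label{normal}
\end{equation}
\emph{Here $\mathbb E$ averages over the centered Gaussian field $\phi$ of covariance $G'/T$, and the constant does not depend on $\sigma$.}

\medskip\noindent\emph{Proof.} We show by induction on $j\le j_*$ that
\begin{equation}
Y(\sigma)\propto\int\exp\Big[-H_0+\sum_{i<j}\sum_xU_{i,x}+\sum_xK_x\Big]D\phi,
\label{ind}
\end{equation}
where the $K_x$ are terms of range $\ell_j$ at $x$, bounded by $\ell_j^{-p}$ on $D_j(1)$. For $j=0$ this is (\ref{sg}), because $|\ln\vartheta(u)|\le C\ee^{-\pi^2/(8T)}\le\ell_0^{-p}$ for $|\im u|\le2$. For $j=j_*$ it implies (\ref{normal}), because $L^2\ell_{j_*}^{-p}\le\ell_{j_*}^{3-p}\le\delta$.

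Assume (\ref{ind}) for some $j<j_*$, and put
\[
\ell=\ell_j,\qquad \epsilon=\ell^{-p},\qquad r_0=\ell^{6/5},\qquad r=\ell^{7/5}.
\]
For small $T$ we have $100r\le\ell_{j+1}\le L$, and $4^j$ and any fixed function of $p$ are at most $\ell^{1/100}$. We write $A\lesssim B$ for $|A|\le\ell^CB$ with $C$ \emph{independent of $p$}.

Expand $K_x(\phi+t,\sigma)=\sum_mK_x^{(m)}(\phi,\sigma)\,\ee^{2\pi\ii mt}$. The mode $m=0$ is neutral and bounded by $\epsilon$, and we take it as $U_{j,x}$. Let $K_x^\pm$ be the sum of the modes with $\pm m>0$. Shifting the $t$ contour gives $|K_x^{(m)}|\le\epsilon\exp(-\pi|m|4^{-j})$ on $D_j(\frac12)$. On that domain, therefore,
\begin{equation}
|K_x^\pm(\phi\pm\ii s,\sigma)|\le4^j\epsilon\,\ee^{-2\pi s}\qquad\text{for all constants }s\ge0.
\label{charged}
\end{equation}
With $H=H_0-\sum_{i\le j}\sum_yU_{i,y}$, the exponent in (\ref{ind}) is $-H+\sum_x(K_x^++K_x^-)$.

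Introduce the profiles
\[
\tilde f_x(y)=\ln\frac{r}{\min\{r,\max\{r_0,|y-x|\}\}},\qquad f_x=(1-Q/16)\tilde f_x .
\]
The function $f_x$ equals $\frac15\ln\ell$ on the range of $K_x$, and vanishes for $|y-x|\ge r+1$. On the edges at $y$, both $|df_x|$ and $|d\tilde f_x|$ are at most $C/(r_0+|y-x|)$. Moreover $Q'f_x=Q\tilde f_x$ is supported within distance $r+1$ of $x$. We claim that on $D_{j+1}(2)$
\begin{equation}
\re\big[H(\phi)-H(\phi+\ii sf_x)\big]\le\ln\ell\qquad\text{for }-p\le s\le p,
\label{cost}
\end{equation}
where the argument $\sigma$ is suppressed.

On this domain the gradients of $\im\phi$ and $\im\sigma$ are at most $1/r$. The contribution of $H_0$ to (\ref{cost}) is thus
\[
sT(d\im\phi,d\tilde f_x)+\tfrac12s^2T(df_x,d\tilde f_x)\le CTp^2\ln\ell .
\]
A term $U_{i,y}$ contributes only if $|y-x|\le2r$. By neutrality we may subtract from $(\im\phi,\im\sigma)$ and from $(sf_x,0)$ their values at $y$. Call the results $a$ and $a'$. On the square of $U_{i,y}$,
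\[
\|a\|_i+\|a'\|_i\le\frac{Cp\,4^i\ell_i}{r_0+|y-x|}\le\frac12 .
\]
The function $\Psi(a)=\re U_{i,y}\big((\re\phi,\re\sigma)+\ii a\big)$ is even, since $U_{i,y}$ is real for real arguments. Its first derivative therefore vanishes at $0$, and Cauchy's estimate for its second derivative gives
\[
|\Psi(a+a')-\Psi(a)|\le C\ell_i^{-p}\big(\|a\|_i+\|a'\|_i\big)^2\le\frac{Cp^2\,16^i\ell_i^{2-p}}{(r_0+|y-x|)^2}.
\]
The sum over $y$ and $i$ is at most $Cp^2\delta\ln\ell$. This proves (\ref{cost}) for small $T$.

Now define, with straight contours,
\begin{align*}
u_x&=\sum_\pm\int_0^{\pm\ii p}K_x^\pm(\phi+zf_x)\,\ee^{H(\phi)-H(\phi+zf_x)}\,dz,\\
\tilde K_x&=\sum_\pm K_x^\pm(\phi\pm\ii pf_x)\,\ee^{H(\phi)-H(\phi\pm\ii pf_x)} .
\end{align*}
For real arguments the two signs give complex conjugates, so $u_x$ and $\tilde K_x$ are terms. They have range $2r$ at $x$. By (\ref{charged}), (\ref{cost}) and $2\pi/5>1$, they satisfy $u_x\lesssim\epsilon$ and $\tilde K_x\lesssim\epsilon^2$ on $D_{j+1}(2)$. When $u_x\ee^{-H}$ is differentiated in the direction $f_x$, the integrand becomes a total derivative in $z$. Hence
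\begin{equation}
\partial_{f_x}u_x-u_x\,\partial_{f_x}H=\tilde K_x-K_x^+-K_x^- .
\label{homol}
\end{equation}

Cut each axis into an even number of intervals of length between $10r$ and $20r$. Color the resulting rectangles with four colors, according to the parities of their two indices. We treat the colors in turn, keeping $H$ and the $u_x$ fixed. For a given color put
\[
v=\sum_{x\text{ of that color}}u_xf_x,\qquad \Phi(\phi)=\phi+v .
\]
The component $v_y$ is a term of range $4r$ at $y$, and $\|v\|_{j+1}\lesssim\epsilon$. By Cauchy's estimate, the entries of the Jacobian matrix $Dv$ are $\lesssim\epsilon$ on $D_{j+1}(\frac74)$. This matrix is block diagonal, with one block on the $2r$-neighborhood of each rectangle of the color. For large $p$ it therefore has operator norm at most $\frac12$. So for real $\sigma$, $\Phi$ is a diffeomorphism of $\mathbb R^\Lambda$ that commutes with $\phi\mapsto\phi+1$, and we may substitute it in the integral.

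Suppose that before this substitution the exponent is $-H+W$, where $W=\sum_xW_x$ is defined on $D_{j+1}(\tau)$. Here $W_x$ consists of $K_x^++K_x^-$, if $x$ has not yet been treated, plus a remainder $\lesssim\epsilon^2$. Initially $\tau=2$ and there is no remainder. After the substitution the exponent is
\begin{align*}
-H+W&+\big[\operatorname{tr}Dv-\partial_vH\big]-\big[H\circ\Phi-H-\partial_vH\big]\\
&+\big[W\circ\Phi-W\big]+\big[\ln\det(1+Dv)-\operatorname{tr}Dv\big].
\end{align*}
We estimate the four brackets on $D_{j+1}(\tau-\frac14)$, which leaves room for Cauchy's estimate.
\begin{itemize}
\item By (\ref{homol}), the first bracket replaces $K_x^++K_x^-$ by $\tilde K_x\lesssim\epsilon^2$ at each site of the color.
\item The second consists of $\frac T2\sum_{x,x'}u_xu_{x'}(df_x,d\tilde f_{x'})$ and of the second order Taylor remainders of the $U_{i,y}$. These give terms of range at most $5r$ and of size $\lesssim\epsilon^2$ per site.
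\item In the third, each $W_x\lesssim\epsilon$ changes by $\lesssim\epsilon^2$, and its range grows by at most $4r$.
\item The fourth is a sum over the blocks of $Dv$. Each block gives a term $\lesssim\epsilon^2$ of range at most $25r$, which we attach to a site of its rectangle.
\end{itemize}

After the four colors, the exponent is $-H$ plus terms of range at most $40r\le\ell_{j+1}$. These are bounded on $D_{j+1}(1)$ by $\ell^{C_1}\epsilon^2$, where $C_1$ does not depend on $p$. Choose $p\ge2C_1$, and large enough for the bound on $Dv$. Then $\ell^{C_1}\epsilon^2\le\ell^{-3p/2}=\ell_{j+1}^{-p}$, which is (\ref{ind}) for $j+1$. $\square$

\medskip
Since the terms in (\ref{normal}) are neutral, they can be written as local functions of the flow $b$. For an edge function $\xi$, let $(J_x\xi)(y)$ be its sum along the shortest path from $x$ to $y$ that is first horizontal and then vertical. Define, for \emph{arbitrary} real edge functions $\xi$ and $b$,
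\[
\mathcal U(\xi,b)=\sum_{i,x}U_{i,x}(J_x\xi,-J_xb),\qquad
F(b)=\frac12\sum_\pm\ln\mathbb E\,\ee^{\,\mathcal U(d\phi,\pm b)} .
\]
If $d\sigma\equiv-b\pmod1$, neutrality and periodicity give $\mathcal U(d\phi,b)=\sum_{i,x}U_{i,x}(\phi,\sigma)$. As $Y$ is even, Lemma 1 then reads
\begin{equation}
\ln Y(\sigma)=\mathrm{const}+F(b)+O(\delta).
\label{YF}
\end{equation}
A unit change in one entry of $\xi$ or $b$ changes the argument of $U_{i,x}$ by a function of norm at most $2\cdot4^i\ell_i$. By Cauchy's estimate and $p\ge10$, every second derivative of $\mathcal U$ with respect to entries at the edges $e,e'$ is bounded by
\begin{equation}
C\sum_{i:\ 2\ell_i\ge|e-e'|}16^i\ell_i^{4-p}\le\frac{\delta}{(1+|e-e'|)^4}.
\label{hess}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{If $|a|\le1/\rho_x$ and $|a'|\le1/\rho_y$ on all edges, then for every $b$}
\[
\big|D^2F(b)[a,a']\big|\le C\delta\,\lambda(x,y).
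\]

\noindent\emph{Proof.} Put $w=(\rho_x/\rho_y)^{1/4}$ and $\|\xi\|_w=\|w\xi\|_2$. Summing separately over the edges within $|x-y|/3$ of $x$, those within $|x-y|/3$ of $y$, and the rest, we find
\[
\|a\|_w^2\le\sum_e\rho_x^{-3/2}\rho_y^{-1/2}\le C\lambda(x,y),\qquad \|a'\|_{1/w}^2\le C\lambda(x,y).
\]
It is thus enough to bound the Hessian by $C\delta\|a\|_w\|a'\|_{1/w}$. Since $w(e)/w(e')\le(1+|e-e'|)^{1/2}$, eqn.~(\ref{hess}) shows that each block of the Hessian of $\mathcal U$ has operator norm at most $C\delta$, for both weights $w$ and $1/w$.

We also need that $\Pi=dG'd^*$ is bounded for $\|\cdot\|_w$, and we follow the argument of Stein \cite{S}. The unweighted norm of $\Pi$ is at most $1$, and $|\Pi(e,e')|\le C(1+|e-e'|)^{-2}$ by (\ref{green}). For positive $\alpha,\beta$ one has $|\alpha\beta-1|\le|\alpha^2-1|+|\beta^2-1|$. The kernel of $w\Pi w^{-1}-\Pi$ is therefore at most $C(k_x+k_y)$ in modulus, where
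\[
k_z(e,e')=\frac{|\rho-\rho'|}{\sqrt{\rho\rho'}\,(1+|e-e'|)^2},\qquad \rho=\rho_z(e),\quad\rho'=\rho_z(e').
\]
In the three regions $\rho'\le\rho/2$, $\rho/2<\rho'<2\rho$ and $\rho'\ge2\rho$, this symmetric kernel is bounded by a constant times
\[
\rho^{-3/2}\rho'^{-1/2},\qquad \rho^{-1}(1+|e-e'|)^{-1},\qquad \rho^{-1/2}\rho'^{-3/2},
\]
respectively. Each region contributes at most $C/\rho$ to $\sum_{e'}k_z(e,e')/\rho'$. By Schur's test $k_z$ is bounded on $\ell^2$, and so $\Pi$ is bounded for $\|\cdot\|_w$, uniformly in $x,y,L$.

Let $\nu$ be the law of $\xi=d\phi$ tilted by $\ee^{\,\mathcal U(\xi,b)}$. The Hessian of $\ln\mathbb E\,\ee^{\,\mathcal U}$ in the directions $a,a'$ equals
\[
\nu\big(\mathcal U_{bb}[a,a']\big)+\operatorname{Cov}_\nu(A,A'),\qquad A=\mathcal U_b[a],\quad A'=\mathcal U_b[a'] .
\]
The first summand obeys the required bound. For the second, put $P=\Pi/T$, which is the covariance of $d\phi$. The measure $\nu$ is reversible for the diffusion on the space of gradients with drift $-\xi+P\nabla_\xi\mathcal U$ and generator having Dirichlet form $\nu(\nabla A\cdot P\nabla A')$. The derivative $\Xi_t$ of its trajectory with respect to the starting point solves
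\[
\dot\Xi_t=(-1+P\,\mathcal U_{\xi\xi})\,\Xi_t .
\]
In the weighted norm $\|P\,\mathcal U_{\xi\xi}\|\le C\delta/T\le\frac12$, so $\|\Xi_t\|\le\ee^{-t/2}$. Integrating the time derivative of the stationary correlation function gives
\[
\operatorname{Cov}_\nu(A,A')=\int_0^\infty\big\langle\nabla A'(\xi_t)\cdot\Xi_tP\nabla A(\xi_0)\big\rangle\,dt .
\]
This is at most $C(\delta^2/T)\|a\|_w\|a'\|_{1/w}$ in modulus, and $\delta\le T$ for small $T$. The same bounds hold at $-b$. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} For any edge functions $a_1,\dots,a_m$ we have the identity
\[
F\Big(\sum_ia_i\Big)-F(0)-\sum_i\big[F(a_i)-F(0)\big]
=\sum_{i<j}\int_0^1\!\!\int_0^1D^2F\big(s(a_1+\dots+a_{j-1})+ta_j\big)[a_i,a_j]\,ds\,dt .
\]
We apply it to the flows $s_ib_{x_i}$ and $\kappa/L$. By (\ref{green}), $|b_x|\le C/\rho_x$. The constant flow is bounded by $C|\kappa|/\rho_y$ for \emph{every} $y$, so for it we may use Lemma 2 with two points at distance $\lfloor L/2\rfloor$, where $\lambda\le\ln6$.

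Because $F$ is even, $F(\kappa/L)-F(0)=O(\delta\kappa^2)$, and $F(s_ib_{x_i})-F(0)=\eta_{x_i}$, where $\eta_x=F(b_x)-F(0)$. Using $n^2\le4\mathcal S$, we get
\[
F(b)=F(0)+\sum_i\eta_{x_i}+O\big(\delta(\mathcal S+\kappa^2)\big).
\]
Insert this and (\ref{YF}) in (\ref{dual}). By Poisson summation, on any translate of $\mathbb Z^2$,
\[
\sum_\kappa\ee^{-(T/2\pm C\delta)\kappa^2}=\frac{2\pi}{T}\big(1+O(\delta/T)\big).
\]
The same applies to $Z(0)$. Thus $\mathcal V(q)=\ee^{T(q,Gq)/2}\langle\ee^{\ii(q,\theta)}\rangle$ satisfies
\begin{equation}
\ln\mathcal V(q)=\sum_i\eta_{x_i}+O(\delta\mathcal S/T).
\label{almost}
\end{equation}

The construction of $F$ was not translation invariant, but $\mathcal V$ is. Let $y$ and $z$ be the translates of $x$ by $\lfloor L/2\rfloor$ along the two axes, and define
\[
2\ln\Omega=\ln\mathcal V(\delta_x-\delta_y)+\ln\mathcal V(\delta_x-\delta_z)-\ln\mathcal V(\delta_y-\delta_z).
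\]
This does not depend on $x$, and (\ref{almost}) gives $\eta_x=\ln\Omega+O(\delta/T)$ for every $x$. Substitution in (\ref{almost}) proves (\ref{factor}), with $c=1/(2p)$. $\square$

\medskip\noindent\emph{Proof of Theorem 2.} We first recall the separation of spin waves and vortices \cite{JKKN,GS}. In (\ref{villain}) write $m=m_0+dh$, with $h$ integer and $m_0$ a fixed representative of $m$ modulo integer gradients. The sum over $h$ extends $\theta$ to a real field. Completing the square then gives, up to a global rotation,
\[
\theta\equiv\sqrt T\chi+\psi\pmod{2\pi},\qquad \psi=-2\pi Gd^*m_0,
\]
with $\psi$ independent of $\chi$. In particular $\mathcal V(q)=\langle\ee^{\ii(q,\psi)}\rangle$. Put
\[
A_x=\ee^{\ii\sqrt T\chi_x+TG(0)/2},\qquad V_x=\ee^{\ii\psi_x}/\Omega,\qquad
X=\frac1N\sum_xA_x,\qquad V=\frac1N\sum_xV_x .
\]
Then $M_0$ is a constant multiple of $|X|$, and $M$ is a constant multiple of $|X'|$, where $X'=N^{-1}\sum_xA_xV_x$.

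We may take $k$ even. Since $X'-XV=N^{-2}\sum_{x,y}A_x(V_x-V_y)$, the moment $\langle|X'-XV|^k\rangle$ is an average over $2k$ points of a product of two expectations. Let $\mathcal S$ now be the sum of $\lambda$ over all pairs of these points, and let $\varepsilon=\ee^{-c/T}$. The Gaussian expectation is
\[
\exp\Big[-T\sum_{i<j}s_is_jG(x_i-x_j)\Big]\le\ee^{CT\mathcal S}.
\]
The vortex expectation is a sum of $2^k$ neutral correlations of the $V_x$, half of them with a minus sign. By Theorem 1 each correlation equals $1+O(\varepsilon\mathcal S\ee^{\varepsilon\mathcal S})$, so the leading terms cancel.

The average of $\ee^{\lambda(x,y)}$ over $y$ is bounded uniformly in $L$. By H\"older's inequality, so is the average of $\mathcal S\ee^{(CT+\varepsilon)\mathcal S}$, once $T\le T_k$. The binomial expansion of $(|V|^2-1)^k$ has the same cancellation. We conclude that
\[
\langle|X'-XV|^k\rangle\le C_k\varepsilon,\qquad \langle(|V|^2-1)^k\rangle\le C_k\varepsilon,\qquad \langle|X|^k\rangle\le C_k .
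\]
Since $X$ and $V$ are independent and $\big||V|-1\big|\le\big||V|^2-1\big|$, it follows that
\begin{equation}
\big\||X'|-|X|\big\|_{L^k}\le C_k\,\varepsilon^{1/k}.
\label{close}
\end{equation}

It remains to expand the harmonic model uniformly in $L$. In terms of Wick powers,
\[
X=\sum_{n\ge0}\frac{(\ii\sqrt T)^n}{n!}X_n,\qquad X_n=\frac1N\sum_x:\!\chi_x^n\!:\,,\qquad X_1=0 .
\]
By (\ref{green}), $\langle X_n^2\rangle=n!\,N^{-1}\sum_xG(x)^n\le C^n(n!)^2$. Gaussian hypercontractivity, $\|X_n\|_{L^k}\le(k-1)^{n/2}\|X_n\|_{L^2}$ \cite{J}, shows that the series converges geometrically in $L^k$ for small $T$, uniformly in $L$. In particular $X-1=O(T)$ and $\im X=O(T^{3/2})$ in $L^k$.

For each $m\ge1$, the function $|X|$ differs from its Taylor polynomial of degree $m$ at $X=1$ by at most $C_m|X-1|^{m+1}$ in the whole plane. As it is even in $\im X$, it has an expansion in integer powers of $T$, to any order and in any $L^k$, uniformly in $L$. The case $m=2$ gives $|X|=\re X+O(T^3)$, and hence
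\begin{equation}
\frac{|X|-1}{T}=-\frac{X_2}{2}+\frac{T}{24}X_4+O(T^2).
\label{expand}
\end{equation}
Wick's theorem gives
\[
\langle X_2^2\rangle=2g_2,\qquad \langle X_2X_4\rangle=0,\qquad
\langle X_2^3\rangle=8g_3,\qquad \langle X_2^2X_4\rangle=24g_2^2 .
\]
The left side of (\ref{expand}) therefore has variance $g_2/2+O(T^2)$ and third cumulant $-g_3+\frac34g_2^2T+O(T^2)$.

Since $g_2\ge(2\pi)^{-4}$, the standard deviation of $|X|$ is at least $cT$. Normalizing in (\ref{close}) thus costs a factor $C/T$, which proves (\ref{couple}). The expansion of $|X|$ and the two cumulants just found then give (a).

Let $\zeta_k$ be independent standard normal variables. In a real Fourier basis $X_2=\sum_{k\neq0}(\zeta_k^2-1)/(N\omega_k)$. The BHP law \cite{B01} is that of the normalized version of
\[
-\sum_{k\in\mathbb Z^2\setminus\{0\}}\frac{\zeta_k^2-1}{4\pi^2(k_1^2+k_2^2)} .
\]
Inside the Brillouin zone the two sets of coefficients differ by $O(L^{-2})$ each, and the coefficients outside it have $\ell^2$ norm $O(1/L)$. The two sequences are thus at $\ell^2$ distance $O(1/L)$. Together with (\ref{couple}) and (\ref{expand}), this proves (b).

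Finally, $\langle\widehat M^4\rangle$ is bounded uniformly in $L$, so $\gamma_3$ converges along any sequence of sizes on which the law converges. By (a), its limit exceeds the BHP value by at least $cT-CT^2>0$. This proves (c). $\square$

\medskip
We close by comparing with the earlier values. The variable used in \cite{BB,MPV,P} is the projection of the magnetization on the mean angle, which is proportional to $\re X$. It obeys the same expansion (\ref{expand}). The exact harmonic skewness of \cite{P} therefore differs from that of the Villain model by at most $CT^2$, for all $L$.

As $L\to\infty$, we have $g_2\to\mathcal G/(24\pi^2)$ and $g_3\to\zeta(3)/(512\pi^3)$, where $\mathcal G$ is Catalan's constant and $\zeta$ is Riemann's function. Every limit point of the Villain skewness consequently satisfies
\[
\gamma_3(T)=-\frac{3\sqrt3\,\zeta(3)}{8\,\mathcal G^{3/2}}+\frac{\sqrt{3\mathcal G}}{4\pi}\,T+O(T^2)\approx-0.891+0.1319\,T .
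\]
These are the coefficients predicted in \cite{MPV,P} with vortices neglected. By (b), the BHP law is recovered when $T\to0$ and $L\to\infty$ in either order or at any joint rate, while by (c) it fails at each small positive temperature.

The results have three limitations. They hold below a temperature that we have not made explicit, and are not claimed up to the Kosterlitz--Thouless point. They confine the limit points of $\gamma_3$ to within $\ee^{-c/T}$ of the harmonic ones, but do not show that there is only one. Lastly, they do not cover the cosine interaction, whose dual action is not uniformly convex.

\end{document}
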